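\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Simple integral half-Frobenius fusion rings]{Existence of simple integral half-Frobenius fusion rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
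\begin{abstract}
An integral fusion ring is half-Frobenius if the square of each basic Frobenius--Perron dimension divides the global one. Alekseyev, Bruns, Palcoux, and Petrov asked whether such a ring can be simple without being pointed. We prove that it can. More generally, under a mild parity condition, every half-Frobenius list of dimensions whose global dimension is a square and whose nonunit entries are large enough is realized by a simple commutative fusion ring. We deduce that there are examples of global dimension $L^2$ for every integer $L$ without large prime-power divisors, and that there are noncommutative examples as well.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let us first fix the vocabulary. A \textit{fusion ring} of rank $r$ is an associative ring $\mathcal R$ with a $\Z$-basis $\{X_0,\dots,X_{r-1}\}$ whose \textit{structure constants}, defined by
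\[ X_iX_j=\sum_{k=0}^{r-1}N_{ijk}X_k, \]
are nonnegative integers, and which satisfies the following axioms:
\begin{itemize}
\item (Unit) $X_0$ is the identity element;
\item (Dual) there is an involution $i\mapsto i^*$ of the indices such that $N_{ij0}$ equals $1$ if $j=i^*$ and $0$ otherwise;
\item (Frobenius reciprocity) $N_{ijk}=N_{i^*kj}=N_{kj^*i}$ for all $i,j,k$.
\end{itemize}

The \textit{basic Frobenius--Perron dimension} $d_i=\FPdim(X_i)$ is the spectral radius of the matrix $(N_{ijk})_{j,k}$. The list $(d_0,\dots,d_{r-1})$ is the \textit{type} of $\mathcal R$, and $\FPdim(\mathcal R)=\sum_i d_i^2$ is its \textit{global dimension}. We call $\mathcal R$ \textit{integral} if all the $d_i$ are integers, \textit{pointed} if they all equal $1$, \textit{self-dual} if the involution is trivial, and \textit{simple} if its only fusion subrings are $\Z X_0$ and $\mathcal R$.

This paper is about a divisibility condition on the type. An integral fusion ring $\mathcal R$ is \textit{half-Frobenius} if $d_i^2$ divides $\FPdim(\mathcal R)$ for every $i$.

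\subsection{Motivation for the half-Frobenius condition}
Etingof, Nikshych, and Ostrik asked whether there is a weakly integral fusion category that is not weakly group-theoretical \cite[Question~2]{ENO}. Liu, Palcoux, and Ren showed that all simple integral fusion categories are weakly group-theoretical if and only if all simple integral modular categories are pointed \cite{LPR}. The Grothendieck ring of an integral modular category is half-Frobenius \cite[Proposition~8.14.6]{EGNO}. One may therefore hope to settle the simple integral case with this divisibility alone, and Alekseyev, Bruns, Palcoux, and Petrov raised the following problem \cite[Question~1.7]{ABPP}:
\begin{center}
\textit{Is there a non-pointed simple integral half-Frobenius fusion ring?}
\end{center}
They add that one could also require the ring to be commutative and to have no nonunit basis element of prime-power dimension.

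The available evidence was on the negative side. By the classification in \cite{ABPP}, there is no example of rank at most $12$. It is observed there that the Drinfeld center of $\operatorname{Rep}(A_5)$ gives a half-Frobenius ring of rank $22$ in which only the unit has dimension $1$, but this ring is not simple. The simple integral fusion rings that interpolate the character rings of $\operatorname{PSL}(2,q)$ \cite{LPR} are not half-Frobenius, since they have a basis element of dimension $q$ and their global dimension divides $q(q^2-1)$.

A second motivation is the general problem of deciding which lists of integers are types of fusion rings. The classifications in \cite{LPW,ABPP,ABDP} combine necessary conditions with a computer search for each remaining list. Our main theorem gives a sufficient condition.

\subsection{Main results}
Let $\varepsilon>0$. A list $d=(d_0,\dots,d_{r-1})$ of positive integers with $r\geq2$ and $d_0=1$ is called \textit{$\varepsilon$-admissible} if it satisfies the three conditions below.
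\begin{itemize}
\item[(T1)] One has $\sum_i d_i^2=L^2$, where $L$ is a positive integer divisible by every $d_i$.
\item[(T2)] One has $d_i\geq L^{1-\varepsilon}$ for every $i\geq1$.
\item[(T3)] If $L$ is even, then at least one $d_i$ is even.
\end{itemize}
Condition (T1) is the half-Frobenius condition in the case where the global dimension is a square.

\begin{theorem}\label{thm:main}
For every $\eta\in(0,1/2]$, there is $\varepsilon>0$ such that every $\varepsilon$-admissible list is the type of a commutative self-dual fusion ring satisfying
\begin{equation}\label{eq:main}
N_{ijk}>0\qquad\text{and}\qquad\left|N_{ijk}-\frac{d_id_jd_k}{L^2}\right|\leq L^{\eta}\qquad\text{for all } i,j,k\geq1.
\end{equation}
This fusion ring is non-pointed, simple, integral, and half-Frobenius.
\end{theorem}

\begin{remark}
The proof is constructive, but the value of $\varepsilon$ that it gives is very small, so the rings have very large rank. Condition (T3) is used only in Lemma~\ref{lem:two}, and we do not know whether it can be removed.
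\end{remark}

Admissible lists exist for every $\varepsilon$, as the next example shows.

\begin{example}\label{ex:family}
Fix an integer $m>\max\{1,2/\varepsilon\}$, put $y=(m-1)!$, and let $q$ be a large multiple of $2y$. For $0\leq i<m$, set $q_i=q+i$ and $\alpha_i=(-1)^i\binom{m-1}{i}$, and let $L=mq_0\cdots q_{m-1}$. Consider the list made of one entry $1$ and of
\[
\begin{array}{cll}
\dfrac{L}{m!\,q_i} & \text{repeated } y^2q_i\bigl(2mq_i-\sum_jq_j\bigr)\text{ times} & (0\leq i<m),\\[3mm]
\dfrac{L}{m!}\Bigl(\dfrac1{q_i}-\dfrac1{q_j}\Bigr) & \text{repeated } y^2q_iq_j+\alpha_i\alpha_j\text{ times} & (0\leq i<j<m).
\end{array}
\]
All the entries are integers dividing $L$. From $\sum_i\alpha_i=0$ and $\sum_i\alpha_i/q_i=m!/L$ we get
\[ \sum_{i<j}\alpha_i\alpha_j\Bigl(\frac1{q_i}-\frac1{q_j}\Bigr)^2=-\Bigl(\frac{m!}{L}\Bigr)^2. \]
So, in the sum of the squares of the entries, the terms involving the $\alpha_i$ cancel the entry $1$. The other terms add up to $(L/m!)^2y^2m^2=L^2$. Moreover, $L/d_i\leq m!(q+m)^2\leq L^\varepsilon$ for $i\geq1$ and $q$ large, and $L/(m!\,q_1)$ is even. The list is thus $\varepsilon$-admissible.
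\end{example}

Theorem~\ref{thm:main} and Example~\ref{ex:family} answer the question of Alekseyev, Bruns, Palcoux, and Petrov affirmatively.

Here is the plan of the proof. We never solve the associativity equations. Instead, we split the Euclidean space $\R^r$ into orthogonal lines and planes, one of the lines being $\R d$, and we put a commutative product with a unit on each piece. Associativity is then automatic. Section~\ref{sec:rules} gives congruence conditions on the splitting under which the structure constants are integers. It also shows that the line $\R d$ dominates, and so makes them positive, when the other pieces have small denominators. Section~\ref{sec:dyadic} collects three lemmas on orthogonal matrices over $\Z[1/2]$. They are used in Section~\ref{sec:basis} to build the splitting.

The last section is devoted to two consequences of the construction. The first one also settles the refined question mentioned above.

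\begin{theorem}\label{thm:dimension}
There is $\varepsilon_0>0$ with the following property. If no prime-power divisor of the integer $L\geq2$ exceeds $L^{\varepsilon_0}$, then there is a commutative non-pointed simple integral half-Frobenius fusion ring of global dimension $L^2$ in which no nonunit basis element has prime-power dimension.
\end{theorem}

These integers $L$ have positive density by Dickman's theorem \cite{Dic}. They include $k!$ and the product of the first $k$ odd primes for all large $k$. In particular, the global dimension can be odd.

The second consequence concerns commutativity. The Extended Haagerup categories provide noncommutative simple fusion rings, see \cite[Section~5]{LPR}, but these are not integral. The search in \cite{LPW} found integral rings that are simple and integral rings that are noncommutative, and we know of no earlier example that is both.

\begin{theorem}\label{thm:noncommutative}
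Theorem~\ref{thm:dimension} remains true with ``commutative'' replaced by ``noncommutative''.
\end{theorem}

The rings that we construct are not Grothendieck rings of complex fusion categories (Remark~\ref{rem:categorification}). Our results therefore leave \cite[Question~2]{ENO} open. They show that its simple case cannot be decided by the half-Frobenius condition, even together with commutativity and the absence of prime-power dimensions.

\section{Fusion rules from an orthonormal basis}\label{sec:rules}

We write $e_0,\dots,e_{r-1}$ for the standard basis of $\R^r$, $\ip{\cdot}{\cdot}$ for the standard inner product, and $|\cdot|$ for the length. If $M$ is a rational number, vector, or matrix, $\den(M)$ is the least positive integer whose product with $M$ is integral. For a prime $p$, let $\Z_{(p)}$ be the ring of rational numbers with denominator prime to $p$. For $\delta\in\Z_{(p)}^r$, put
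\[ \Lambda_p(\delta)=\{v\in\Z_{(p)}^r:\ip{v}{\delta}=0\}. \]

In this section, $d$ is a list satisfying (T1), $x=d/L$ is the associated unit vector, and $L_2$ is the largest power of $2$ dividing $L$. An orthonormal basis $\mathcal B$ of $\Q^r$ containing $x$ is \textit{adapted} if there are powers of two $P$ and $Q\geq16P^3$ for which the following conditions hold.
\begin{itemize}
\item[(B1)] For every odd prime $p$, there is $\delta\in\Z_{(p)}^r$ with $\delta_0\in\Z_{(p)}^\times$ such that $\ip{b}{v}\in\Z_{(p)}$ for all $b\in\mathcal B$ and $v\in\Lambda_p(\delta)$.
\item[(B2)] There is $w\in\Z^r$ with $w_0=1$ and $w\equiv d\pmod{L_2}$ such that $P\ip{b}{v}\in\Z_{(2)}$ for all $b\in\mathcal B$ and $v\in\Lambda_2(w)$.
\item[(B3)] At least $3r/4$ vectors $b\in\mathcal B\setminus\{x\}$ satisfy $b_0=1/Q$.
\end{itemize}
The vectors in (B3) are called \textit{special}. The \textit{height} of $\mathcal B$ is the maximum of $\den(b)$ over $b\in\mathcal B\setminus\{x\}$. Condition (B1) relates $\Z^r$ to the lattice spanned by $\mathcal B$ in the manner of Kneser's neighboring lattices \cite{Kne}.

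\begin{lemma}\label{lem:plane}
Let $u\in\Z^2$ have coprime coordinates. There is a commutative associative product on $\R^2$ with unit $u$ such that the trilinear form $\ip{vv'}{v''}$ is symmetric, takes integer values on $\Z^2$, and is at most $7|u|^5|v||v'||v''|$ in absolute value.
\end{lemma}

\begin{proof}
By B\'ezout's identity, there is an integral linear form $\ell$ of norm at most $|u|$ with $\ell(u)=1$. Consider the symmetric trilinear form
\begin{align*}
\Phi(v,v',v'')={}&\ell(v)\ip{v'}{v''}+\ell(v')\ip{v}{v''}+\ell(v'')\ip{v}{v'}+|u|^2\ell(v)\ell(v')\ell(v'')\\
&-\ell(v)\ell(v')\ip{u}{v''}-\ell(v)\ell(v'')\ip{u}{v'}-\ell(v')\ell(v'')\ip{u}{v}.
\end{align*}
It is integral, it satisfies the stated bound, and $\Phi(u,v',v'')=\ip{v'}{v''}$. The product defined by $\ip{vv'}{v''}=\Phi(v,v',v'')$ is therefore commutative with unit $u$. A two-dimensional commutative algebra with a unit is associative, as one checks on a basis containing the unit.
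\end{proof}

\begin{lemma}\label{lem:local}
Suppose that $\R^r$ carries a bilinear product with unit $e_0$ such that $\ip{e_ie_j}{e_0}\in\Z$ for all $i,j$. Let $p$ be a prime and let $\delta\in\Z_{(p)}^r$ with $\delta_0\in\Z_{(p)}^\times$. If $\ip{vv'}{v''}\in\Z_{(p)}$ for all $v,v',v''\in\Lambda_p(\delta)$, then $\ip{e_ie_j}{e_k}\in\Z_{(p)}$ for all $i,j,k$.
\end{lemma}

\begin{proof}
Since $\delta_0$ is a unit, we have $\Z_{(p)}^r=\Z_{(p)}e_0\oplus\Lambda_p(\delta)$. By trilinearity, it remains to consider the triples of vectors of $\Z_{(p)}^r$ containing $e_0$. For these, $\ip{e_0v}{v'}=\ip{ve_0}{v'}=\ip{v}{v'}$ and $\ip{vv'}{e_0}$ lie in $\Z_{(p)}$.
\end{proof}

\begin{proposition}\label{prop:rules}
Assume that there is an adapted basis of height at most $h$. Then $\R^r$ carries a commutative associative product with unit $e_0$ such that $v\mapsto\ip{v}{d}$ is a ring homomorphism and the numbers $N_{ijk}=\ip{e_ie_j}{e_k}$ are integers, symmetric in $i,j,k$, with
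\[ \left|N_{ijk}-\frac{d_id_jd_k}{L^2}\right|\leq7h^{12}. \]
\end{proposition}

\begin{proof}
By (B3), we can partition the adapted basis $\mathcal B$ into \textit{blocks} of three kinds: the block $\{x\}$, pairs made of one nonspecial and one special vector, and singletons made of a special vector. Let $E_\beta$ be the span of a block $\beta$, which we identify with $\R$ or $\R^2$ by means of $\beta$.

The orthogonal projection of $e_0$ on $E_\beta$ is $(b_0)_{b\in\beta}$. We write it as $u_\beta/\kappa_\beta$, where $\kappa_\beta$ is a positive integer and $u_\beta$ is an integer vector with coprime coordinates. For $\beta=\{x\}$, we take $\kappa_\beta=L$ and $u_\beta=1$. For a special singleton, we take $\kappa_\beta=Q$ and $u_\beta=1$. For a pair whose nonspecial vector is $b$, we take $\kappa_\beta=\lcm(\den(b_0),Q)$ and $u_\beta=(\kappa_\beta b_0,\kappa_\beta/Q)$. These two coordinates are coprime, because a prime dividing $\kappa_\beta/Q$ has the same positive exponent in $\kappa_\beta$ as in $\den(b_0)$. Note that
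\begin{equation}\label{eq:kappa}
Q\mid\kappa_\beta\qquad\text{and}\qquad|u_\beta|\leq\kappa_\beta\leq h^2\qquad\text{for }\beta\neq\{x\}.
\end{equation}

Equip $E_\beta$ with $\kappa_\beta$ times the usual product of $\R$ if $\beta$ is a singleton, and with $\kappa_\beta$ times the product that Lemma~\ref{lem:plane} attaches to $u_\beta$ if $\beta$ is a pair. Its unit is then $u_\beta/\kappa_\beta$. Hence the direct product $\R^r=\prod_\beta E_\beta$ is a commutative associative algebra with unit $e_0$, and its trilinear form $\ip{vv'}{v''}$ is symmetric. The factor $\R x$ gives the homomorphism $v\mapsto L\ip{v}{x}=\ip{v}{d}$, and its contribution to the trilinear form is
\begin{equation}\label{eq:mainterm}
\ip{v}{d}\ip{v'}{d}\ip{v''}{d}/L^2.
\end{equation}
By Lemma~\ref{lem:plane} and \eqref{eq:kappa}, any other block contributes at most $7h^{12}|v_\beta||v'_\beta||v''_\beta|$ in absolute value, where the subscript denotes the projection on $E_\beta$. For unit vectors $v,v',v''$, the Cauchy--Schwarz inequality gives $\sum_\beta|v_\beta||v'_\beta||v''_\beta|\leq1$. This proves the estimate.

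We check integrality one prime at a time with Lemma~\ref{lem:local}, which applies since $\ip{e_ie_j}{e_0}=\ip{e_i}{e_j}$. The trilinear form has integer coefficients in the basis $\mathcal B$, so (B1) settles the odd primes. Now let $v,v',v''\in\Lambda_2(w)$. By (B2) and \eqref{eq:kappa}, the contribution of each block other than $\{x\}$ lies in $QP^{-3}\Z_{(2)}\subset\Z_{(2)}$. Finally, $\ip{v}{d}=\ip{v}{d-w}\in L_2\Z_{(2)}$, and likewise for $v'$ and $v''$, so \eqref{eq:mainterm} lies in $\Z_{(2)}$ too.
\end{proof}

\section{Orthogonal matrices with dyadic entries}\label{sec:dyadic}

Put $\D=\Z[1/2]$ and let $O_m(\D)$ be the group of orthogonal matrices of size $m$ over $\D$. The denominator of a matrix over $\D$ is the largest denominator of its entries. The \textit{reflection in} a nonzero vector $a$ is the map $v\mapsto v-2\ip{v}{a}a/|a|^2$. We will use Lagrange's four-square theorem repeatedly. It implies that a nonnegative element of $2^{-e}\Z$, where $e\geq0$, is a sum of four squares of elements of $2^{-e}\Z$.

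The first lemma allows us to \textit{spread} one coordinate of a vector along a unit vector $g$.

\begin{lemma}\label{lem:spread}
Let $y\in\Q^r$, let $s$ be an index, and let $g\in\D^r$ be a unit vector supported on indices other than $s$ at which $y$ vanishes. The reflection in $e_s-g$ belongs to $O_r(\D)$, has denominator at most $\den(g)^2$, and sends $y$ to $y-y_se_s+y_sg$.
\end{lemma}

\begin{proof}
We have $|e_s-g|^2=2$ and $\ip{y}{e_s-g}=y_s$.
\end{proof}

The second one is the column lemma of Giles and Selinger \cite{GS}, in the version over $\D$ due to Amy, Glaudell, and Ross \cite[Section~5.1]{AGR}. We repeat their argument in order to record the size of the denominator.

\begin{lemma}\label{lem:column}
For every unit vector $f\in\D^m$, there is $U\in O_m(\D)$ with $\den(U)\leq\den(f)$ such that $Uf$ is a standard basis vector.
\end{lemma}

\begin{proof}
Let $\den(f)=2^e$. The case $e=0$ is clear. If $e\geq1$, the squared length of $2^ef$ is divisible by $4$, and hence so is the number of its odd coordinates. Change signs to make these coordinates congruent to $1$ modulo $4$, split them into groups of four, and apply to each group the orthogonal matrix
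\begin{equation}\label{eq:hadamard}
W=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\-1&1&1&-1\end{pmatrix}.
\end{equation}
All the coordinates become even. A matrix of denominator $2$ has thus decreased $e$, and we conclude by induction.
\end{proof}

The third one creates many zero coordinates at a polynomial cost.

\begin{lemma}\label{lem:zeros}
For every $m$, there is a constant $C(m)$ with the following property. If the coordinates of $u,v\in\Z^m$ are at most $B\geq2$ in absolute value, then there is $U\in O_m(\D)$ with $\den(U)\leq B^{C(m)}$ such that $Uu$ and $Uv$ are supported on a common set of at most $39$ indices.
\end{lemma}

\begin{proof}
We argue by induction on $m$, the case $m\leq39$ being trivial. For $m\geq40$, it is enough to find a unit vector $f\in\D^m$ orthogonal to $u$ and $v$ with $\den(f)\leq B^{O(1)}$. Indeed, Lemma~\ref{lem:column} then makes the same coordinate of $u$ and $v$ vanish. After clearing denominators, we apply the induction hypothesis to the other $m-1$ coordinates.

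Let $\mathcal L=\Z+\Z\mathbf i+\Z\mathbf j+\Z\mathbf k$ be the ring of quaternions with integer coordinates. Choose two disjoint sets of $20$ indices, and identify the integer vectors supported on either of them with $\mathcal L^5$. Left multiplication by $\lambda\in\mathcal L$ multiplies lengths by $|\lambda|$.

For one of these sets, let $\Gamma$ be the group of all $z\in\mathcal L^5$ such that $z,\mathbf iz,\mathbf jz,\mathbf kz$ are orthogonal to $u$ and $v$. It is defined by eight linear equations with integer coefficients bounded by $B$. So $\Gamma$ is a direct summand of $\Z^{20}$ of rank at least $12$. By Cramer's rule, it has a subgroup $\Gamma_0$ of finite index generated by vectors of length at most $B^{O(1)}$. For an odd prime $p$, a totally isotropic subspace of $\mathbb F_p^{20}$ has dimension at most $10$, so $\Gamma$ contains a vector whose squared length is prime to $p$. Let $A$ be any odd positive integer. By the Chinese remainder theorem and reduction modulo $A\Gamma_0$, there is a nonzero vector of $\Gamma$ of length at most $AB^{O(1)}$ whose squared length is prime to $A$.

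Apply this to the first set with $A=1$ to get a vector $z$, and then to the second set, with $A$ the odd part of $|z|^2$, to get a vector $z'$. The greatest common divisor of $|z|^2$ and $|z'|^2$ is a power of $2$. Let $4^e$ be the least power of $4$ that is at least $|z|^2|z'|^2$. It is a multiple of this greatest common divisor, so $4^e=a|z|^2+a'|z'|^2$ for some integers $a,a'$ with $0\leq a<|z'|^2$, and then $a'\geq0$. Choose $\lambda,\lambda'\in\mathcal L$ with $|\lambda|^2=a$ and $|\lambda'|^2=a'$. The vector $f=2^{-e}(\lambda z+\lambda'z')$ has the required properties.
\end{proof}

\section{Construction of an adapted basis}\label{sec:basis}

The goal of this section is the next proposition, from which Theorem~\ref{thm:main} will follow.

\begin{proposition}\label{prop:basis}
There is an absolute constant $C$ with the following property. For every power $n\geq4$ of $4$, there is $\varepsilon>0$ such that every $\varepsilon$-admissible list has an adapted basis of height at most $L^{C/n}$.
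\end{proposition}

The difficulty is that $\den(x)=L$, while every other vector of the basis may carry only a small part of this denominator. The first subsection prepares the vector $w$ of condition (B2) and makes most coordinates of $x$ vanish. The second one moves $x$, by a matrix over $\D$, to a sum of $n$ vectors with disjoint supports and small denominators. The third one completes such a sum to an orthonormal basis by means of commuting reflections, and then uses one more reflection to obtain (B2) and (B3).

\subsection{Preparations}\label{subsec:preparations}
Fix $n$, and let $d$ be an $\varepsilon$-admissible list, where $\varepsilon$ is small enough in terms of $n$. We keep the notation $x$ and $L_2$, and we set
\[ K=L^{\varepsilon},\qquad H=L^{1/n},\qquad k_j=L/d_j\quad(j\geq1). \]
Thus $x=(1/L,1/k_1,\dots,1/k_{r-1})$ is a unit vector and the $k_j$ are integers with $2\leq k_j\leq K$. In particular, $r\leq2K^2$. A prime dividing all of $d_1,\dots,d_{r-1}$ would divide $L^2-\sum_{j\geq1}d_j^2=1$. Hence $\lcm(k_1,\dots,k_{r-1})=L$. It follows that every prime-power divisor of $L$ is at most $K$, and that $L\leq K^{r-1}$, so $r>1/\varepsilon$.

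Since $H=K^{1/(n\varepsilon)}$ and $K\geq2$, we may assume that $H$ exceeds any given power of $K$ whose exponent depends only on $n$. We may also assume that $r$ and $H$ exceed any given constant depending only on $n$. By contrast, \textit{the constants implied by $O(1)$ in this section are absolute}: they do not depend on $n$.

Go through the odd prime powers exactly dividing $L$ and gather them in groups, closing a group as soon as its product exceeds $H$. Fewer than $n$ groups get closed, because $L=H^n$. Allowing factors equal to $1$, we obtain
\[ L=L_2M_1\cdots M_n, \]
where the $M_i$ are odd, pairwise coprime, and at most $HK\leq H^2$.

Finally, fix a set $J$ of eight nonzero indices, and a set $R$ of nonzero indices such that every value $d_j$ with $j\geq1$ is taken on $R$.

\begin{lemma}\label{lem:two}
There is $w'\in\Z^r$ with $w'_0=1$, $w'\equiv d\pmod{L_2}$, $\ip{w'}{x}=0$, and $|w'|\leq K^{O(1)}$, which has the two properties below.
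\begin{enumerate}
\item For $j\notin R\cup\{0\}$, the coordinate $w'_j$ depends only on $d_j$.
\item For every power of two $B$, there is an integer vector $v$ supported on $J$ such that $\ip{v}{x}=0$, $|v|\leq B^2K^{O(1)}$, and $B^2$ divides $|w'+L_2v|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w''_0=1$ and, for $j\geq1$, let $w''_j$ be the least nonnegative residue of $d_j$ modulo $L_2$. Then $\ip{w''}{d}\equiv|d|^2\equiv0\pmod{L_2}$, so $\gamma=-\ip{w''}{x}/L_2$ belongs to $L^{-1}\Z$. Also, $|\gamma|\leq r$. The group $L^{-1}\Z$ is generated by the numbers $1/k_j$ with $j\in R$, so $\gamma=\ip{z}{x}$ for an integer vector $z$ supported on $R$. We can arrange that $0\leq z_j<k_j$ for all $j\in R$ but one, and the remaining coordinate is then at most $2rK$ in absolute value. The vector $w'=w''+L_2z$ satisfies all the requirements, except perhaps (2).

Write $w'=d+L_2z'$ with $z'\in\Z^r$. As $w'$ is orthogonal to $d$, we have $|w'|^2=L_2^2|z'|^2-L^2$, which is a multiple of $L_2^2$. We claim that we may assume
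\begin{equation}\label{eq:parity}
|w'|^2\equiv0\pmod{2L_2^2}.
\end{equation}
If $L$ is odd, then so are all the $d_j$, and $|w'|^2\equiv\ip{w'}{d}=0\pmod2$. If $L$ is even, there are $i,j\in R$ with $d_i$ odd and, by (T3), $d_j$ even. The integer vector $\rho=(k_ie_i-k_je_j)/\gcd(k_i,k_j)$ is orthogonal to $x$ and has exactly one odd coordinate. Replacing $w'$ by $w'+L_2\rho$ therefore changes the parity of $|z'|^2$ and preserves the other properties. This proves the claim.

Let $\Gamma$ be the group of integer vectors supported on $J$ and orthogonal to $x$. It is a direct summand of rank $7$ of $\Z^J$, so the inner product has rank at least $6$ on $\Gamma/2\Gamma$. Thus $\Gamma\otimes\Z_2$ contains a unimodular lattice of rank at least $6$ over the $2$-adic integers. Every unimodular $\Z_2$-lattice of rank at least $5$ contains a hyperbolic plane \cite[93:18]{OM}. So there are $g,g'\in\Gamma\otimes\Z_2$ with $\ip{g}{g}=\ip{g'}{g'}=0$ and $\ip{g}{g'}=1$. Put $\alpha=\ip{z'}{g}$ and $\alpha'=\ip{z'}{g'}$. For $v=sg+s'g'$ with $s,s'\in\Z_2$, we have
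\[ \ip{w'+L_2v}{w'+L_2v}=|w'|^2+2L_2^2\bigl((s+\alpha')(s'+\alpha)-\alpha\alpha'\bigr). \]
By \eqref{eq:parity}, this vanishes for a suitable choice of $s$ and $s'$. Every element of $\Gamma$ congruent to this solution modulo $B^2(\Gamma\otimes\Z_2)$ satisfies the divisibility in (2). The vectors $k_ie_i-k_je_j$ with $i,j\in J$ generate a subgroup of finite index of $\Gamma$, so there is such an element of length at most $B^2K^{O(1)}$.
\end{proof}

Put $m=4000n^3$. Split the indices outside $\{0\}\cup J$ into groups of size $m$, leaving fewer than $m$ of them aside. On each group, apply Lemma~\ref{lem:zeros} to the restrictions of $w'$ and $x$, after multiplying the latter by its denominator, which is at most $K^m$. We obtain a block diagonal matrix $U_1\in O_r(\D)$ fixing $e_j$ for $j\in\{0\}\cup J$. Its denominator, and the denominator of each coordinate of $U_1x$ with nonzero index, are bounded by a power of $K$ whose exponent depends only on $n$. Moreover, $U_1x$ and $U_1w'$ vanish on a set $F$ of indices, disjoint from $\{0\}\cup J$, whose complement has size
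\begin{equation}\label{eq:t}
t\leq9+m+39r/m\leq40r/m.
\end{equation}

An index of $F$ is called \textit{fresh} until we select it. Each of the matrices $U_2,U_3,U_4,S$ constructed below fixes $e_s$ for all indices $s$ that are still fresh, so the successive images of $x$ vanish at these indices. The successive steps select at most
\[ 4nt,\qquad 2n^2,\qquad 4n(1+4nt+2n^2),\qquad n^2,\qquad\text{and}\qquad4 \]
fresh indices. These numbers add up to at most $20n^3t$, and $t+20n^3t<r/4$ by \eqref{eq:t}. So there are always enough fresh indices, and at least $3r/4$ of them remain at the end.

\subsection{Separating the denominators}
The coordinate $x_0=1/L$ is the only one with a large denominator, and we deal with it first.

\begin{lemma}\label{lem:unit}
There are $U_2,U_3\in O_r(\D)$ of denominator at most $H^{O(1)}$ such that every coordinate of $y'=U_3U_2U_1x$ has denominator at most $H^{O(1)}$. In addition, some coordinate $y'_\star$ is the inverse of a positive integer.
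\end{lemma}

\begin{proof}
Using Lemma~\ref{lem:spread}, spread each nonzero coordinate of $U_1x$, except the one of index $0$, along a vector having the entry $1/(2\sqrt n)\in\D$ at $4n$ fresh indices. Let $U_2$ be the product of these reflections, which have disjoint supports, and put $y=U_2U_1x$. Then $y_0=1/L$, and the rest of the support of $y$ is a disjoint union of sets $I_1,\dots,I_{4n}$. Each of them carries a copy, divided by $2\sqrt n$, of the coordinates that were spread. We have $\den(y_s)\leq H$ for $s\neq0$, and the largest power of $2$ dividing $\den(y)$ is at most $H$. Choose $j\in J$ and let $\star\in I_{4n}$ be the index of its copy, so that $y_\star=1/(2\sqrt n\,k_j)$.

The matrix $U_1$ is invertible over $\D$ and preserves the span of $e_1,\dots,e_{r-1}$. Hence, for each $i$, the numbers $y_s$ with $s\in I_i$ generate the same $\D$-module as the numbers $1/k_1,\dots,1/k_{r-1}$, namely $L^{-1}\D$. The quotient $L^{-1}\D/\D$ is cyclic of odd order $M_1\cdots M_n$, so they also generate it as a group. By the Chinese remainder theorem, there are $\xi_i\in M_i^{-1}\Z$ with
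\[ \xi_1+\dots+\xi_n\equiv1/L\pmod{\D}. \]
Let $T$ be the power of two with $H^4\leq T<2H^4$. For $1\leq i\leq n$, choose an integer vector $z_i$ supported on $I_i$ such that
\[ \ip{z_i}{y}\equiv T\xi_i-1/L\pmod{\D}. \]
Reducing its coordinate of index $s$ modulo $\den(y_s)$, we may assume that $|z_i|^2\leq rH^2$.

For each pair $i\neq j$ in $\{1,\dots,n\}$, select a standard basis vector $f_{ij}=f_{ji}$ with a fresh index, and put
\[ g_i=e_0+z_i+\sum_{j\neq i}\sgn(j-i)f_{ij}+u_i. \]
Here $u_i$ is an integer vector supported on four fresh indices and chosen so that $|g_i|^2=2T$. This is possible since $n+rH^2\leq2T$. For $i\neq j$, we have $\ip{g_i}{g_j}=1-1=0$. The product $U_3$ of the reflections in $g_1,\dots,g_n$ is therefore $v\mapsto v-T^{-1}\sum_i\ip{v}{g_i}g_i$, and
\[ y'=y-\sum_{i=1}^n\lambda_ig_i,\qquad\text{where}\qquad\lambda_i=\frac{1/L+\ip{z_i}{y}}{T}\in\xi_i+\D. \]
In particular, $\den(\lambda_i)\leq M_iTH$. We get $y'_0=1/L-\sum_i\lambda_i\in\D$, with $\den(y'_0)\leq TH$. Any other index lies in the support of at most two of the $g_i$, which gives the bound on the remaining denominators. Finally, $y'_\star=y_\star$ because $\star$ lies in none of these supports.
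\end{proof}

\begin{lemma}\label{lem:separate}
There is $U_4\in O_r(\D)$ of denominator at most $H^{O(1)}$ such that $U_4y'=\theta_1+\dots+\theta_n$, where the vectors $\theta_i$ have pairwise disjoint supports and satisfy
\[ M_i\theta_i\in\D^r,\qquad\den(\theta_i)\leq H^{O(1)},\qquad\text{and}\qquad|\theta_i|^2=1/n. \]
\end{lemma}

\begin{proof}
In this proof, $s$ runs over the support of $y'$. Let $A\leq H^{O(1)}$ be the largest of the numbers $\den(y'_s)$, and let $\Delta_s$ be the odd part of $\den(y'_s)$. It divides $M_1\cdots M_n$, since $y'\in L^{-1}\D^r$. Put $\Delta_{si}=\Delta_s/\gcd(\Delta_s,M_i)$. Then $\Delta_{si}y'_s\in M_i^{-1}\D$ and $\gcd(\Delta_{s1},\dots,\Delta_{sn})=1$. We look for positive weights $\omega_{si}\in\Delta_{si}^2\D$, of denominator at most $H^{O(1)}$, such that
\begin{equation}\label{eq:weights}
\sum_{i=1}^n\omega_{si}=1\quad\text{for all }s\qquad\text{and}\qquad\sum_s\omega_{si}(y'_s)^2=\frac1n\quad\text{for all }i.
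\end{equation}

Let $T'$ be the power of two with $4n^2A^4\leq T'<8n^2A^4$. For each $s$, write $T'=\sum_it_{si}$ with $t_{si}\in\Delta_{si}^2\Z$. By moving multiples of $\Delta_s^2$ between each of the first $n-1$ terms and the last one, we can arrange that $|t_{si}-T'/n|\leq nA^2$ for all $i$. The numbers
\[ \mu_i=\sum_s\frac{t_{si}}{T'}(y'_s)^2\in M_i^{-2}\D \]
add up to $|y'|^2=1$. As the $M_i$ are pairwise coprime, every $\mu_i$ lies in $\D$. We also have $\den(\mu_i)\leq T'A^2$ and $|\mu_i-1/n|\leq nA^2/T'$. Now set
\[ \omega_{si}=\frac{t_{si}}{T'}\quad(s\neq\star)\qquad\text{and}\qquad\omega_{\star i}=\frac{t_{\star i}}{T'}+\frac{1/n-\mu_i}{(y'_\star)^2}. \]
Then \eqref{eq:weights} holds. Since $1/y'_\star$ is an integer multiple of $\Delta_\star$ and is at most $A$, all these weights lie in $\Delta_{si}^2\D$ and satisfy $|\omega_{si}-1/n|\leq2nA^4/T'\leq1/(2n)$. In particular, they are positive.

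For each pair $(s,i)$, choose a vector $g_{si}\in\D^r$ supported on four fresh indices, with $|g_{si}|^2=\omega_{si}/\Delta_{si}^2$ and $\den(g_{si})\leq H^{O(1)}$. By \eqref{eq:weights}, $\sum_i\Delta_{si}g_{si}$ is a unit vector, and we spread the coordinate of index $s$ along it. Let $U_4$ be the product of these reflections, which have disjoint supports. It sends $y'$ to the sum of the vectors
\[ \theta_i=\sum_s\Delta_{si}y'_sg_{si}. \]
They have disjoint supports and the required denominators, and $|\theta_i|^2=1/n$ by \eqref{eq:weights}.
\end{proof}

\subsection{The last reflections}\label{subsec:last}
We can now prove Proposition~\ref{prop:basis}. Put $U=U_4U_3U_2U_1$, so that $\den(U)\leq H^{O(1)}$ and $Ux=\sum_i\theta_i$. Select standard basis vectors $f$ and $f'_{ij}=f'_{ji}$, for $i\neq j$ in $\{1,\dots,n\}$, with fresh indices, and set
\[ a_i=\theta_i-\frac1nf+\frac1n\sum_{j\neq i}\sgn(j-i)f'_{ij}. \]
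Then $M_ia_i\in\D^r$, $\den(a_i)\leq H^{O(1)}$, and
\[ |a_i|^2=\frac2n,\qquad\ip{a_i}{a_j}=\frac1{n^2}-\frac1{n^2}=0\quad(i\neq j),\qquad\sum_{i=1}^na_i=Ux-f. \]
The product $S$ of the reflections in $a_1,\dots,a_n$ is the symmetric orthogonal matrix given by
\begin{equation}\label{eq:S}
Sv=v-n\sum_{i=1}^n\ip{v}{a_i}a_i.
\end{equation}
We have $Sf=f+\sum_ia_i=Ux$. So the columns of $U^{-1}S$ form an orthonormal basis $\mathcal B'$ of $\Q^r$ containing $x$. A standard basis vector other than $f$ is orthogonal to all the $a_i$ but at most two. Hence every $b\in\mathcal B'\setminus\{x\}$ has denominator at most $H^{O(1)}$. Let $P$ be the largest power of $2$ dividing $\den(U^{-1}S)$. Then $L_2\leq P\leq H^{O(1)}$.

If the index $s$ is still fresh, the corresponding vector of $\mathcal B'$ is $c_s=U_1^{-1}e_s$. By the construction of $U_1$, it is orthogonal to $x$, to $w'$, and to $e_j$ for all $j\in\{0\}\cup J$. Select four of these indices and let $F'$ be the set of the others, so that $|F'|\geq3r/4$. Put $B=L_2\den(U_1)$ and let $v$ be given by Lemma~\ref{lem:two}~(2). Let $Q$ be the least power of two with
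\[ Q\geq\max\{16P^3,B\}\qquad\text{and}\qquad2BQ\geq|w'+L_2v|^2+B^2r. \]
Then $Q\leq H^{O(1)}$. For an integer combination $u$ of the four selected vectors $c_s$, the vector
\[ w=w'+L_2v+B\Bigl(u+\sum_{s\in F'}c_s\Bigr) \]
has squared length $|w'+L_2v|^2+B^2(|u|^2+|F'|)$. Both $2BQ$ and $|w'+L_2v|^2$ are multiples of $B^2$, so we can choose $u$ with $|w|^2=2BQ$. Since $Bc_s\in L_2\Z^r$, the vector $w$ is integral and congruent to $d$ modulo $L_2$. Moreover, $w_0=1$ and $\ip{w}{x}=0$.

The reflection $\sigma$ in $w$ belongs to $O_r(\D)$, has denominator at most $BQ$, and fixes $x$. Therefore,
\[ \mathcal B=\{x\}\cup\{-\sigma b:b\in\mathcal B'\setminus\{x\}\} \]
is an orthonormal basis of $\Q^r$ in which every vector other than $x$ has denominator at most $H^{O(1)}$. Let us check that it is adapted.

For $s\in F'$, we have $\ip{c_s}{w}=B$, so $-\sigma c_s=w/Q-c_s$. Its coordinate of index $0$ is $1/Q$, which gives (B3).

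If $z\in\Lambda_2(w)$, then $\sigma z=z$, so $\ip{\sigma b}{z}=\ip{b}{z}\in P^{-1}\Z_{(2)}$ for all $b\in\mathcal B'$. This gives (B2).

Finally, let $p$ be an odd prime and put $V=U\sigma\in O_r(\D)$. Up to sign, the inner products of a vector $z$ with the vectors of $\mathcal B$ are the coordinates of $SVz$. If $p$ does not divide $L$, then $SV$ has entries in $\Z_{(p)}$, and we take $\delta=e_0$. Otherwise, $p$ divides exactly one $M_i$, and $a_j\in\Z_{(p)}^r$ for $j\neq i$. We take $\delta=M_iV^{-1}a_i\in\D^r$. For $z\in\Lambda_p(\delta)$, we have $\ip{Vz}{a_i}=0$, so $SVz\in\Z_{(p)}^r$ by \eqref{eq:S}. Next, $Vx=Ux=f+\sum_ja_j$ shows that $a_i-Vx\in\Z_{(p)}^r$, whence $\delta-M_ix\in M_i\Z_{(p)}^r$. So $\delta_0$ is congruent modulo $p$ to $M_i/L$, which is a unit of $\Z_{(p)}$. This gives (B1) and ends the proof of Proposition~\ref{prop:basis}. \qed

\medskip

Theorem~\ref{thm:main} is obtained as follows. Choose a power $n\geq4$ of $4$ with $(12C+1)/n\leq\eta$. Take $\varepsilon<1/6$ as in Proposition~\ref{prop:basis}, small enough to ensure that $L^{1/n}\geq7$. For an $\varepsilon$-admissible list, Proposition~\ref{prop:rules} makes $\Z^r$ a commutative ring with basis $X_i=e_i$ and unit $X_0$. Its structure constants are symmetric and differ from $d_id_jd_k/L^2$ by at most $7L^{12C/n}\leq L^\eta$. If $i,j,k\geq1$, then
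\[ d_id_jd_k/L^2\geq L^{1-3\varepsilon}>L^{1/2}\geq L^\eta, \]
so \eqref{eq:main} holds. The remaining constants $N_{0ij}=N_{i0j}=N_{ij0}=\ip{e_i}{e_j}$ are nonnegative as well. We thus have a self-dual fusion ring.

Since $v\mapsto\ip{v}{d}$ is a homomorphism, the positive vector $d$ is an eigenvector of the nonnegative matrix $(N_{ijk})_{j,k}$ with eigenvalue $d_i$. Hence $\FPdim(X_i)=d_i$, and the ring is non-pointed, integral, and half-Frobenius. It is simple because, for $i\geq1$, every nonunit basis element occurs in $X_i^2$. \qed

\begin{remark}\label{rem:categorification}
The blocks in the proof of Proposition~\ref{prop:rules} have size at most two. So every character of our ring takes its values in $\Q$ or in a quadratic field, hence in a cyclotomic field. On the other hand, a special singleton $\{b\}$ gives the character $\chi(v)=Q\ip{v}{b}$, whose formal codegree $\sum_i\chi(X_i)^2$ is $Q^2$. As $Q>L_2$, this number does not divide $L^2$. The formal codegrees of a complex integral fusion category divide its global dimension \cite{Ost}, see also \cite{ABDP}. So our rings admit no complex categorification.
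\end{remark}

\section{Two consequences of the construction}\label{sec:consequences}

Theorems~\ref{thm:dimension} and~\ref{thm:noncommutative} need two more ingredients. The first is an admissible list with a prescribed value of $L$. The second is a variant of our construction in which one of the factors is the group algebra of the symmetric group $S_3$.

\begin{lemma}\label{lem:lists}
Let $0<\varepsilon<1/6$ and let $L\geq2$ be an integer none of whose prime-power divisors exceeds $L^{\varepsilon/4}$. Then there is an $\varepsilon$-admissible list with $\sum_id_i^2=L^2$ in which some value occurs at least five times.
\end{lemma}

\begin{proof}
Put $Y=L^{\varepsilon/4}$. The integer $L$ has at least $4/\varepsilon$ distinct prime factors, so $Y\geq4/\varepsilon>24$. List the prime powers exactly dividing $L$, with the power of $2$ last if there is one. Gather them in groups, closing a group as soon as its product exceeds $Y$. This gives $L=G_1\cdots G_s$ with pairwise coprime factors such that $1<G_i\leq Y^2$ for all $i$ and $G_i>Y$ for $i<s$. We have $2\leq s\leq4/\varepsilon+1\leq Y+1$. In particular, $G_1$ is odd and $G_1>Y$.

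Put $D_1=L/G_1$, and $D_i=L/(G_1G_i)$ for $i\geq2$. For $i\geq2$, the integer $D_i$ is prime to $G_i$, so there is $m_i$ with $0<m_i<G_i^2$ and $1+m_iD_i^2\equiv0\pmod{G_i^2}$. Since $G_i$ divides $D_j$ for $j\neq i$, the integer $L^2-1-\sum_{j\geq2}m_jD_j^2$ is divisible by $G_i^2$ for every $i\geq2$. It is therefore equal to $m_1D_1^2$ for an integer $m_1$, and
\[ m_1=G_1^2-\frac1{D_1^2}-\sum_{i\geq2}\frac{m_i}{G_i^2}>Y^2-s\geq5. \]
Consider the list made of $1$ and of each $D_i$ repeated $m_i$ times. It satisfies (T1) by construction, (T2) because $L/D_i\leq Y^4=L^\varepsilon$, and (T3) because $D_1$ has the same parity as $L$.
\end{proof}

\begin{proposition}\label{prop:noncommutative}
For every $\eta\in(0,1/2]$, there is $\varepsilon>0$ such that every $\varepsilon$-admissible list in which some value occurs at least five times is the type of a noncommutative fusion ring satisfying \eqref{eq:main}. This ring is non-pointed, simple, integral, and half-Frobenius.
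\end{proposition}

\begin{proof}
We may assume that $d_1=\dots=d_5$. In Subsection~\ref{subsec:preparations}, choose $R$ and $J$ disjoint from $\{1,2,3,4\}$. By Lemma~\ref{lem:two}~(1), both $x$ and $w'$ are constant on these four indices. Keep them out of the groups of size $m$, and let $U_1$ act on them by the matrix $W$ of \eqref{eq:hadamard}. The bound $t\leq40r/m$ still holds for $r$ large. The indices $3$ and $4$ can be put in $F$, and we never select them, so that they end up in $F'$.

The last two rows of $W$ give $c_3-c_4=e_1-e_2$. Hence the special vectors $b_1=w/Q-c_3$ and $b_2=w/Q-c_4$ of $\mathcal B$ satisfy $b_2-b_1=e_1-e_2$. Let $\pi$ be the reflection in this vector. It exchanges $e_1$ and $e_2$ and fixes the other standard basis vectors. It also exchanges $b_1$ and $b_2$ and fixes the other vectors of $\mathcal B$.

In the proof of Proposition~\ref{prop:rules}, at least $r/2$ special vectors form singletons. We can arrange that $b_1$, $b_2$, and six other special vectors $b_3,\dots,b_8$ are among them. Let $b'_1,\dots,b'_4$ be the combinations of $b_1,\dots,b_4$ whose coefficients are the rows of $W$, and define $b'_5,\dots,b'_8$ from $b_5,\dots,b_8$ in the same way. These eight vectors are orthonormal. The map $\pi$ exchanges $b'_3$ and $b'_4$ and fixes the other six. The inner product of $e_0$ with $b'_i$ is $2/Q$ for $i\in\{1,5\}$ and $0$ otherwise.

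Identify $b'_1$ with the identity of $S_3$, the vectors $b'_3,b'_4$ with the two $3$-cycles, and $b'_2,b'_6,b'_7$ with the three transpositions. Identify $b'_5$ and $b'_8$ with the identity and the generator of the group of order two. Replace the eight singletons by these two blocks, each equipped with $Q/2$ times the product of its group algebra. Their units $2b'_1/Q$ and $2b'_5/Q$ are the projections of $e_0$. Keeping the other blocks unchanged, we get a noncommutative associative product on $\R^r$ with unit $e_0$. Since $\pi$ acts by inversion on the two groups and trivially on the other blocks,
\[ \ip{vv'}{v''}=\ip{\pi(v)v''}{v'}=\ip{v''\pi(v')}{v}. \]
So the numbers $N_{ijk}=\ip{e_ie_j}{e_k}$ satisfy the dual and reciprocity axioms for the involution that exchanges $1$ and $2$.

The rest of the proof of Proposition~\ref{prop:rules} carries over. At an odd prime, the new coordinates of a vector of $\Lambda_p(\delta)$ still lie in $\Z_{(p)}$. Those of a vector of $\Lambda_2(w)$ lie in $(2P)^{-1}\Z_{(2)}$, and $Q/2$ is a multiple of $(2P)^3$. So the $N_{ijk}$ are integers by Lemma~\ref{lem:local}. On unit vectors, the trilinear form of each new block is at most $3Q\leq7h^{12}$ in absolute value, so the same estimate holds. We conclude as in the proof of Theorem~\ref{thm:main}.
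\end{proof}

To finish, choose $\varepsilon<1/6$ suitable for both Theorem~\ref{thm:main} and Proposition~\ref{prop:noncommutative} with $\eta=1/2$, and put $\varepsilon_0=\varepsilon/4$. If no prime-power divisor of $L\geq2$ exceeds $L^{\varepsilon_0}$, the list of Lemma~\ref{lem:lists} is the type of a commutative fusion ring and of a noncommutative one. Both are non-pointed, simple, integral, and half-Frobenius, with global dimension $L^2$. The dimensions of their nonunit basis elements are divisors of $L$ that are at least $L^{1-\varepsilon}>L^{\varepsilon_0}$, so none of them is a prime power. This proves Theorems~\ref{thm:dimension} and~\ref{thm:noncommutative}. \qed

\begin{thebibliography}{EGNO}

\bibitem[ABDP]{ABDP} M.~A.~Alekseyev, W.~Bruns, J.~Dong, and S.~Palcoux, \textit{Classifying integral Grothendieck rings up to rank 5 and beyond}, arXiv:2507.07023.

\bibitem[ABPP]{ABPP} M.~A.~Alekseyev, W.~Bruns, S.~Palcoux, and F.~V.~Petrov, \textit{Classification of integral modular data up to rank 13}, arXiv:2302.01613.

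\bibitem[AGR]{AGR} M.~Amy, A.~N.~Glaudell, and N.~J.~Ross, \textit{Number-theoretic characterizations of some restricted Clifford+$T$ circuits}, Quantum \textbf{4} (2020), 252.

\bibitem[Dic]{Dic} K.~Dickman, \textit{On the frequency of numbers containing prime factors of a certain relative magnitude}, Ark. Mat. Astr. Fys. \textbf{22A} (1930), no.~10, 1--14.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \textit{Tensor categories}, Mathematical Surveys and Monographs 205, American Mathematical Society, 2015.

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych, and V.~Ostrik, \textit{Weakly group-theoretical and solvable fusion categories}, Adv. Math. \textbf{226} (2011), 176--205.

\bibitem[GS]{GS} B.~Giles and P.~Selinger, \textit{Exact synthesis of multiqubit Clifford+$T$ circuits}, Phys. Rev. A \textbf{87} (2013), 032332.

\bibitem[Kne]{Kne} M.~Kneser, \textit{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957), 241--250.

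\bibitem[LPR]{LPR} Z.~Liu, S.~Palcoux, and Y.~Ren, \textit{Interpolated family of non group-like simple integral fusion rings of Lie type}, arXiv:2102.01663.

\bibitem[LPW]{LPW} Z.~Liu, S.~Palcoux, and J.~Wu, \textit{Fusion bialgebras and Fourier analysis}, Adv. Math. \textbf{390} (2021), 107905; arXiv:1910.12059.

\bibitem[OM]{OM} O.~T.~O'Meara, \textit{Introduction to quadratic forms}, Grundlehren der mathematischen Wissenschaften 117, Springer, 1963.

\bibitem[Ost]{Ost} V.~Ostrik, \textit{On formal codegrees of fusion categories}, Math. Res. Lett. \textbf{16} (2009), 895--901.

\end{thebibliography}

\end{document}
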